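\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\uM}{\underline{M}}
\newcommand{\uE}{\underline{E}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\PP}{\mathbb P}
\newcommand{\red}{\mathrm{red}}

\title[Landau--Ginzburg wall-crossing without a master space]
{Higher-genus Landau--Ginzburg wall-crossing without a master space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhou's wall-crossing formula for the weighted
Fan--Jarvis--Ruan--Witten theory of a Fermat polynomial, in all genera, in the
Chow group, and with descendants at the light markings. The proof uses neither
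a master space nor torus localization. We cross Hassett's walls one at a time.
At each wall the error in the formula is supported on a diagonal. Splitting a
marking in two exhibits it as the pullback of an error of the same kind,
supported in higher codimension. This forces it to vanish.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
This paper gives a new proof of the formula that compares heavy and light
markings in the Fan--Jarvis--Ruan--Witten (FJRW) theory of a Fermat polynomial
\[
  W=X_1^{r_1}+\cdots+X_s^{r_s},\qquad r_\alpha\geq 2.
\]
We put $r=\operatorname{lcm}(r_1,\dots,r_s)$, $w_\alpha=r/r_\alpha$ and
$q_\alpha=1/r_\alpha$.

The formula is the Landau--Ginzburg counterpart of the quasimap wall-crossing
of Ciocan-Fontanine and Kim \cite{CK}. After the work of Ross--Ruan in genus
$0$ \cite{RR} and of Guo--Ross in genus $1$ \cite{GR}, it was established in
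all genera by Zhou \cite{Zhou}. Clader, Janda and Ruan \cite{CJR} independently
proved a version that extends to hybrid models. Both all-genera proofs
construct an auxiliary moduli space with a torus action and apply virtual
localization to it. Later variants, such as \cite{ZhouGIT,GZZ}, do the same. We
show that Zhou's theorem follows from the projection formula and a dimension
count on the moduli spaces of weighted spin curves themselves.

\subsection{The statement of the results}
A \emph{label} is an element of $\{1,\dots,r\}$. Given a nonempty finite family
of labels $(b_j)_{j\in J}$, define a label $k_J$ and an integer $\ell_J$ by
\[
  r\ell_J+k_J-1=\sum_{j\in J}(b_j-1).
\]
For $\alpha=1,\dots,s$ put
\[
  k_{\alpha,J}=q_\alpha+\langle q_\alpha(k_J-1)\rangle\in(0,1],\qquad
  \ell_{\alpha,J}=\Big\lfloor\sum_{j\in J}\langle q_\alpha(b_j-1)\rangle
  \Big\rfloor,
\]
so that
\begin{equation}\label{eq:kl}
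  k_{\alpha,J}+\ell_{\alpha,J}
  =q_\alpha+\sum_{j\in J}\langle q_\alpha(b_j-1)\rangle .
\end{equation}
The coefficients of the wall-crossing are the monomials
\begin{equation}\label{eq:mu}
  \mu_J(z)=z^{1-|J|}\prod_{\alpha=1}^s\ \prod_{i=0}^{\ell_{\alpha,J}-1}
  (k_{\alpha,J}+i)z .
\end{equation}
Let $\phi_1,\dots,\phi_r$ be the basis of the extended narrow state space, and
let $\mathbf t=\sum t_b\phi_b$ and $\mathbf u=\sum u_{ca}\psi^c\phi_a$ have
formal coefficients. With $J=\{1,\dots,n\}$ in the $n$-th term, set
\[
  \mu(\mathbf t,z)=\sum_{n\geq1}\ \sum_{b_1,\dots,b_n}
  \frac{t_{b_1}\cdots t_{b_n}}{n!}\,\mu_J(z)\,\phi_{k_J}.
\]
A superscript $+$ on a series means that its negative powers of $z$ are
discarded. The invariants with $m$ heavy and $n$ light markings, recalled in
Section \ref{sec:classes}, have the generating functions
\[
  \mathcal F^0_g(\mathbf u,\mathbf t)=\sum_{m,n\geq0}\frac1{m!\,n!}
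  \langle\mathbf u^m\,|\,\mathbf t^n\rangle^0_{g,m|n},\qquad
  \mathcal F^\infty_g(\mathbf u)=\mathcal F^0_g(\mathbf u,0).
\]

\begin{theorem}[Zhou]\label{thm:potential}
If $g\geq1$, then
\[
  \mathcal F^0_g(\mathbf u,\mathbf t)
  =\mathcal F^\infty_g\big(\mathbf u+\mu^+(\mathbf t,-\psi)\big).
\]
If $g=0$, the two sides agree in degrees at least $2$ in $\mathbf u$.
\end{theorem}

We deduce this from Theorem \ref{thm:main}, which is the Main Theorem of
\cite{Zhou}. It is an identity of Chow classes. It allows arbitrary labels and
$\psi$-classes at the light markings, and it converts any number of light
markings into heavy ones.

Here is the idea of the proof. As the weight of one light marking rises to $1$,
the moduli space changes at finitely many walls. At each wall there is a map
$M^+\to M^-$, which is an isomorphism away from the locus where a certain set
$J$ of markings collide. The error in the expected formula for this wall is
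supported on that locus, so it has codimension at least $|J|-1$. Now split off
from one of these markings a new marking carrying the unit $\phi_1$, which the
virtual class does not see. This produces a wall with $|J|+1$ colliding
markings, whose moduli spaces contain $M^\pm$ as divisors. We check that the
new error restricts to the old one. By repetition the error has arbitrarily
large codimension, so it is zero.

The argument does without the construction and properness of a master space,
the stack structure and normal bundles of its fixed loci, and the localization
theorem for cosection localized classes. Apart from their construction, the
only fact about virtual classes that we quote is their compatibility with
pullback.

Several ingredients are borrowed. The geometry of a single wall is due to
Hassett \cite{Has}; see also \cite{AG,BM}. Walls are crossed one at a time for
$\psi$-classes in \cite{AG,ChL}, and for Euler classes of obstruction bundles
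in genus $0$ by Bayer and Cadman \cite{BC}. The computation on a rational tail
(Lemma \ref{lem:tail}) is a non-equivariant form of one in \cite{Zhou}, and the
combinatorial steps in Section \ref{sec:formulas} also follow \cite{Zhou}; we
include their proofs. Enlarging a space until a bad locus has negligible
codimension is the device behind equivariant Chow groups \cite{Tot,EG}, and our
extra markings take the place of the torus in much the same way. What we
believe to be new is their use in the proof of Proposition \ref{prop:wall}.

\subsection{Plan of the paper}
Section \ref{sec:classes} recalls the moduli spaces and their virtual classes.
Section \ref{sec:wall} describes one wall, and Section \ref{sec:basic} crosses
it. Section \ref{sec:formulas} adds up the walls and proves Theorems
\ref{thm:main} and \ref{thm:potential}.

\subsection{Conventions}
All stacks are over $\mathbb C$, and Chow groups have rational coefficients
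\cite{Vis}. For a smooth Deligne--Mumford stack $S$ we grade the Chow ring
$A^*(S)$ by codimension, so $A^k(S)=0$ for $k>\dim S$. The top Chern class is
denoted by $e$, and $\psi$-classes are taken on coarse curves. We write
$\langle x\rangle=x-\lfloor x\rfloor$.

\section{The weighted FJRW classes}\label{sec:classes}
\subsection{The moduli spaces of weighted spin curves}
Fix $g,m,n\geq 0$ with $2g-2+m\geq0$ and $2g-2+m+n>0$, and labels
$\gamma=(a_1,\dots,a_m\,|\,b_1,\dots,b_n)$. Our curves have \emph{heavy}
markings $x_1,\dots,x_m$ of weight $1$, and markings $y_1,\dots,y_n$ of
rational weights $\theta_1,\dots,\theta_n\in(0,1]$. Put
$\theta_I=\sum_{j\in I}\theta_j$.

A nodal curve of genus $g$ with markings in its smooth locus is $\theta$-stable
if the total weight at each point is at most $1$ and
$\omega(\sum x_i+\sum\theta_jy_j)$ is ample. These curves form a smooth proper
Deligne--Mumford stack $\uM_\theta$ \cite[Theorem 2.1]{Has}. It depends only on
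which subsets $I$ satisfy $\theta_I\leq1$.

Let $M_\theta$ parametrize balanced twisted curves $C$, with $\theta$-stable
coarse curve and stack structure only at the nodes, together with a
representable line bundle $L$ and an isomorphism
\[
  L^r\cong\omega_C\Big(-\sum_i(a_i-1)x_i-\sum_j(b_j-1)y_j\Big).
\]
We assume that $r$ divides the degree of the right side, since otherwise
$M_\theta$ is empty. The stack $M_\theta$ is a smooth proper Deligne--Mumford
stack, flat and quasi-finite over $\uM_\theta$. In \'etale local coordinates,
the map to $\uM_\theta$ raises the smoothing parameter of each node to the
index of that node. This is the theory of roots on twisted curves
\cite[Sections 1.5 and 2]{AJ}, \cite{Chi}, in which the weights play no role:
properness comes from twisted stable maps to the gerbe of roots \cite{AV}, and
the rest from the fact that a root deforms uniquely with its twisted curve.

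When $\theta_1+\dots+\theta_n\leq1$ we call the $y_j$ \emph{light} and write
$M_\gamma$ for $M_\theta$.

The $\varphi$-fields are the sections of $V=\bigoplus_\alpha V_\alpha$, where
\[
  V_\alpha=L^{w_\alpha}\Big(\sum_i\lfloor q_\alpha(a_i-1)\rfloor x_i
  +\sum_j\lfloor q_\alpha(b_j-1)\rfloor y_j\Big).
\]
These bundles come with isomorphisms
\begin{equation}\label{eq:root}
  V_\alpha^{r_\alpha}\cong\omega_C\Big(
  -\sum_i r_\alpha\langle q_\alpha(a_i-1)\rangle x_i
  -\sum_j r_\alpha\langle q_\alpha(b_j-1)\rangle y_j\Big)\subset\omega_C .
\end{equation}
A marking with label $1$ does not appear in any of these formulas.

\begin{remark}
In \cite{Zhou} the heavy markings are orbifold points, and the label $r$ is
normalized differently. To translate, push the line bundle used there forward
to the curve without orbifold structure at the $x_i$, and twist it down once at
each marking with label $r$. This identifies $\overline M^{1/r}_{g,\gamma}$
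with $M_\gamma$; see \cite[Theorem 4.2.1]{AGV}. Since
$\lceil q_\alpha a\rceil-1=\lfloor q_\alpha(a-1)\rfloor$, it identifies the
pushforward of the bundle called $L^{w_\alpha}(D_\alpha)$ there with
$V_\alpha$.
\end{remark}

\subsection{Reductions and diagonals}
Over a smooth base, the total space of a family of curves is smooth along the
markings. The isomorphisms between two roots of a line bundle form a finite
\'etale cover of that total space. Hence:
\begin{enumerate}
\item[($*$)] Over a smooth base, an isomorphism of roots defined away from the
markings extends uniquely across them.
\end{enumerate}

We use two kinds of maps. First, let $\theta'_j\geq\theta_j$ for all $j$.
Hassett's reduction $\uM_{\theta'}\to\uM_\theta$ \cite[Theorem 4.1]{Has}
contracts certain rational trees, which contain no $x_i$, to smooth marked
points. Perform this contraction on the universal curve over $M_{\theta'}$,
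keeping the stack structure at the surviving nodes. The images of the trees
have codimension at least $2$ in the contracted family, which is smooth along
them. So the root $L$ extends uniquely across them. This defines the
\emph{reduction} $M_{\theta'}\to M_\theta$.

Second, let $\theta_J\leq1$. The locus in $M_\theta$ where the $y_j$ with
$j\in J$ equal a single point $y$ is a \emph{diagonal}. It has codimension
$|J|-1$. The rule $L\mapsto L(\ell_Jy)$ identifies it with the moduli space in
which these markings are replaced by one marking of weight $\theta_J$ and label
$k_J$.

Neither kind of map changes $L$ away from the markings and the contracted
trees. By ($*$), two compositions of such maps agree if they agree on the
underlying pointed curves. Both kinds preserve the classes $\psi_{x_i}$ under
pullback.

Let $\cJ$ be a collection of disjoint nonempty subsets of $\{1,\dots,n\}$.
Define $\gamma_\cJ$ by replacing the light markings in each $J\in\cJ$ by one
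heavy marking $x_J$ with label $k_J$. The map
\[
  \beta_\cJ\colon M_{\gamma_\cJ}\longrightarrow M_\gamma
\]
reduces the weights of the $x_J$ and then includes the result as an
intersection of diagonals. Thus it puts $y_j$ at $x_J$ for $j\in J$, twists $L$
by $-\sum\ell_Jx_J$, and stabilizes. For $\cJ=\{J\}$ we write $\gamma_J$ and
$\beta_J$. We abbreviate $\psi_{y_j}$ to $\psi_j$ and $\psi_{x_J}$ to $\psi_J$.

\subsection{The virtual class and the invariants}
We follow \cite{CLL}. Let $S$ be a smooth Deligne--Mumford stack and
$\xi\colon S\to M_\theta$ a family, with curve $\pi\colon C\to S$. Choose a
two-term complex of vector bundles $[\partial\colon A\to B]$ representing
$R\pi_*V$. The stack $S^\varphi$ of sections
$\varphi=(\varphi_1,\dots,\varphi_s)$ of $V$ is the zero locus of $\partial$ in
the total space of $A$. This gives its obstruction theory and a normal cone
$N\subset B|_{S^\varphi}$. On $S^\varphi$, the maps \eqref{eq:root} define the
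cosection
\[
  \sigma\colon B\longrightarrow R^1\pi_*V\longrightarrow
  R^1\pi_*\omega_C=\cO,\qquad
  \dot\varphi\longmapsto\sum_\alpha r_\alpha\varphi_\alpha^{r_\alpha-1}
  \dot\varphi_\alpha .
\]
By Serre duality, the zero scheme of $\sigma$ is the locus over which all the
sections $\varphi_\alpha^{r_\alpha-1}$ of $V_\alpha^{-1}\otimes\omega_C$ vanish
identically. Its support is the zero section $S\subset S^\varphi$. The cosection
descends to the absolute obstruction sheaf, because $W(\varphi)$ maps
$S^\varphi$ to the vector bundle $\pi_*\omega_C$, which is unobstructed
\cite[Section 3.3]{CLL}. So the localized Gysin map of Kiem and Li \cite{KL}
applies to $N$, and we set
\[
  \Lambda(\xi)=r^{1-g}(-1)^{\chi(V)}\,0^!_{B,\sigma}[N]\in A^*(S).
\]
This class depends only on $C$ and the maps $V_\alpha^{r_\alpha}\to\omega_C$.

For the universal families we write $\Lambda_\theta$ and $\Lambda_\gamma$. In
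the notation of \cite{Zhou},
$\Lambda_\gamma=\epsilon_\gamma
[\overline M^{1/r,\varphi}_{g,\gamma}]^{\mathrm{vir}}_{\mathrm{loc}}$.
The invariants in Theorem \ref{thm:potential} are
\[
  \langle\psi^{c_1}\phi_{a_1},\dots,\psi^{c_m}\phi_{a_m}\,|\,
  \phi_{b_1},\dots,\phi_{b_n}\rangle^0_{g,m|n}
  =\int_{M_\gamma}\prod_i\psi_{x_i}^{c_i}\cdot\Lambda_\gamma .
\]
They are zero by definition outside our range of $(g,m,n)$. For $n=0$ they are
denoted by $\langle\cdots\rangle^\infty_{g,m}$.

We need two formal properties of the construction.

\begin{lemma}\label{lem:pullback}
We have $\Lambda(\xi)=\xi^*\Lambda_\theta$.
\end{lemma}
\begin{proof}
We use the following result \cite[Theorem 2.6]{CKL}. Let $X\to Y$ be a morphism
of Deligne--Mumford stacks with compatible perfect obstruction theories, whose
cone is perfect in degrees $[-1,0]$. Give $X$ the cosection induced by one on
$Y$. Then virtual pullback takes $[Y]^{\mathrm{vir}}_{\mathrm{loc}}$ to
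$[X]^{\mathrm{vir}}_{\mathrm{loc}}$.

Apply this to $S^\varphi\to M_\theta^\varphi$, with $[A\to B]$ chosen on
$M_\theta$. The source is cut out of $\xi^*A$ by the pullback of the section
that cuts the target out of $A$. So the cone is the pullback of the cotangent
complex of $\xi$, and virtual pullback is the Gysin map of $\xi$.
\end{proof}

\begin{lemma}\label{lem:excess}
Suppose that $N$ lies in a subbundle $B'\subset B$, and that $\sigma$ and
$\sigma'=\sigma|_{B'}$ have the same zero scheme. Then
$0^!_{B,\sigma}[N]=e(B/B')\cdot0^!_{B',\sigma'}[N]$.
\end{lemma}
\begin{proof}
Recall the definition \cite[Section 2]{KL}. To a component of $N$ lying over
the zero locus of $\sigma$, one applies the ordinary Gysin map of $B$. For any
other component, one passes to a proper generically finite cover of its image
in $S^\varphi$, on which $\sigma$ becomes a surjection $B\to\cO(-D)$. One lifts
the component to the kernel $K$, applies the ordinary Gysin map of $K$,
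intersects with $-D$, pushes forward and divides by the degree.

By hypothesis, the same cover, lift and divisor $D$ serve for $\sigma'$, and
its kernel $K'$ satisfies $K/K'=B/B'$. In both cases the claim is therefore the
ordinary excess formula for a subbundle.
\end{proof}

\section{The geometry of a simple wall}\label{sec:wall}
\subsection{The exceptional divisor}
Let $\{1\}\subsetneq J\subset\{1,\dots,n\}$. We say that $\theta$ lies on the
\emph{simple wall} $J$ if $\theta_J=1$ and $\theta_I\neq1$ for all $I\neq J$.
In that case let $M^-=M_\theta$, let $M^+$ be the space obtained by increasing
$\theta_1$ slightly, and let
\[
  \rho\colon M^+\longrightarrow M^-,\qquad
  \iota\colon Z\longrightarrow M^-
\]
be the reduction and the diagonal of $J$. The stack $Z$ is a moduli space with
a new heavy marking $x_J$ of label $k_J$. Write $\Lambda^\pm$ and $\Lambda_Z$
for the classes of these three moduli spaces. As before, an underline indicates
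the corresponding space of curves without roots.

The only curves of $\uM^+$ that are unstable for $\theta$ are the curves
$C_0\cup T$, where $T$ is a rational tail carrying exactly the $y_j$ with
$j\in J$. They form a smooth divisor $\uE$. Call the two branches of the node
$x_J\in C_0$ and $\infty\in T$. Let $E\subset M^+$ be the pullback of the
Cartier divisor $\uE$. It may be non-reduced, but $E_\red$ is smooth, being cut
out by the smoothing parameter of the twisted node. The map $\rho$ contracts
$T$ and so induces $p\colon E\to Z$.

We recall three standard facts \cite[Section 4]{Has}, \cite[Section 4]{AG},
with their reasons.
\begin{enumerate}
\item[(a)] \emph{The map $\rho$ identifies $M^+\setminus E$ with
$M^-\setminus Z$.} Indeed, both parametrize the spin curves that are stable on
both sides of the wall.

\item[(b)] \emph{We have $\uE=\uZ\times\PP^{|J|-2}$. If $H$ is the hyperplane
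class, then $\psi_\infty=H$ and $\psi_j=-H$ for $j\in J$. The other $\psi_j$
are pulled back from $\uZ$.} Indeed, regard $T\setminus\{\infty\}$ as a
one-dimensional vector space with origin $y_1$. The other markings on $T$ are
$|J|-1$ vectors, subject only to not all being zero. They are the homogeneous
coordinates, and the vector space is the fibre of $\cO(1)$.

\item[(c)] \emph{For distinct $i,j\in J$, the divisors
$\Delta_{ij}=\{y_i=y_j\}$ satisfy $\rho^*\Delta_{ij}=\Delta_{ij}+E$.} It
suffices to find the multiplicity at a general point of $\uE$. Smooth the node
as $uv=t$, where $v$ is a coordinate on $T$ that is finite at the markings. The
contraction places $y_j$ at $u=t/v(y_j)$, so $u(y_i)-u(y_j)$ is $t$ times a
unit.
\end{enumerate}

The next lemma accounts for all multiplicities caused by the twisted node.

\begin{lemma}\label{lem:push}
For $k\geq0$, the class $p_*(H^k\cap[E])$ equals $[Z]$ if $k=|J|-2$, and is
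zero otherwise.
\end{lemma}
\begin{proof}
The stack $Y=M^-\times_{\uM^-}\uM^+$ is flat over $\uM^+$. So $\uE$ pulls back
to a Cartier divisor on $Y$, which is $Z\times\PP^{|J|-2}$ by (b). By (a), the
proper map $M^+\to Y$ is an isomorphism away from this divisor, so it sends
$[M^+]$ to $[Y]$. By the projection formula it sends $[E]$ to
$[Z\times\PP^{|J|-2}]$. Now integrate over the projective space.
\end{proof}

\subsection{The contribution of the rational tail}
By \eqref{eq:mu}, the expression $z^{|J|-1}\mu_J(z)$ is a polynomial, so we may
evaluate it at $H$.

\begin{lemma}\label{lem:tail}
We have $\Lambda^+|_{E_\red}=H^{|J|-1}\mu_J(H)\cdot p^*\Lambda_Z$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:pullback}, we may compute both virtual classes directly over
$S=E_\red$. Let $C=C_0\cup T$ be the twisted curve over $S$. Let $|C_0|$ and
$|T|$ be its two halves, with the stack structure at their common node
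forgotten. Thus $|C_0|$ is pulled back from the universal curve of $Z$. A line
bundle on $T$ is uniquely of the form $F(c\,\infty)$, where $F$ is its
pushforward to $|T|$ and $c\in[0,1)$ is rational. The same holds on $C_0$. For
a line bundle on $C$ the two fractions add up to an integer, since the node is
balanced.

We first restrict $V$ to the two halves. Fix $\alpha$, and write
$k=k_{\alpha,J}$ and $\ell=\ell_{\alpha,J}$. By \eqref{eq:root} and
\eqref{eq:kl}, the degree of $V_\alpha$ on $T$ is $-k-\ell$. Hence
\begin{equation}\label{eq:halves}
  V_\alpha|_T=F_\alpha\big((1-k)\infty\big),\qquad
  V_\alpha|_{C_0}=V'_\alpha(kx_J),
\end{equation}
where $F_\alpha$ is a line bundle of degree $-\ell-1$ on $|T|$ and $V'_\alpha$
is a line bundle on $|C_0|$. As $0<k\leq1$, the sections of $V'_\alpha$ are the
sections of $V_\alpha|_{C_0}$ that vanish at the node. Restriction to $T$
therefore gives a distinguished triangle
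\begin{equation}\label{eq:triangle}
  R\pi_*V'\longrightarrow R\pi_*V\longrightarrow U[-1]
  \overset{+1}{\longrightarrow},
\end{equation}
where $V'=\bigoplus V'_\alpha$, and $U=\bigoplus R^1\pi_*F_\alpha$ is a vector
bundle. Near $x_J$, the isomorphism \eqref{eq:root} becomes
\[
  (V'_\alpha)^{r_\alpha}\cong\omega_{|C_0|}\big((1-r_\alpha k)x_J\big)
  =\omega_{|C_0|}\big(-r_\alpha\langle q_\alpha(k_J-1)\rangle x_J\big),
\]
which is \eqref{eq:root} for a marking with label $k_J$. Away from $x_J$, the
root $V'_\alpha$ is the one pulled back from $Z$, by the construction of
$\rho$. By ($*$) this holds everywhere. So $p^*\Lambda_Z$ is the class defined
by $V'$.

Next we compare the virtual classes. Let $[A\to B]$ represent $R\pi_*V$, and
let $B'$ be the kernel of the surjection $B\to R^1\pi_*V\to U$. By
\eqref{eq:triangle}, the complex $[A\to B']$ represents $R\pi_*V'$. So $V$ and
$V'$ have the same stack of sections $S^\varphi$ and the same normal cone
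$N\subset B'$. The inclusion $\omega_{|C_0|}\subset\omega_C$ respects traces,
so the cosection for $V'$ is $\sigma|_{B'}$.

The two cosections have the same zero scheme. Indeed, after any base change the
vanishing of $\varphi_\alpha^{r_\alpha-1}$ can be tested away from the node,
because the curves are flat with reduced fibres. There $\varphi$ is zero on
$T$, and $V=V'$ on $C_0$. Since $\chi(V)=\chi(V')-\operatorname{rank}U$, Lemma
\ref{lem:excess} gives
\[
  \Lambda^+|_S=(-1)^{\operatorname{rank}U}e(U)\cdot p^*\Lambda_Z
  =e(U^\vee)\cdot p^*\Lambda_Z .
\]

It remains to compute $e(U^\vee)$. The bundle $F_\alpha(\ell\infty)$ has degree
$-1$ and hence no cohomology. Therefore
$R^1\pi_*F_\alpha\cong\pi_*\big(F_\alpha(\ell\infty)/F_\alpha\big)$. This is
filtered by the line bundles $F_\alpha((i+1)\infty)|_\infty$ for $0\leq i<\ell$.
By \eqref{eq:root} and the residue map, $V_\alpha^{r_\alpha}$ is trivial along
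the node. By (b), $\cO(\infty)|_\infty$ has class $-H$. So \eqref{eq:halves}
gives $c_1(F_\alpha|_\infty)=(1-k)H$, and the line bundles of the filtration
have classes $-(k+i)H$. Thus
\[
  e(U^\vee)=\prod_{\alpha=1}^s\ \prod_{i=0}^{\ell_{\alpha,J}-1}
  (k_{\alpha,J}+i)H=H^{|J|-1}\mu_J(H).\qedhere
\]
\end{proof}

\section{The basic wall-crossing formula}\label{sec:basic}
Fix integers $d_1,\dots,d_n\geq0$. For a nonempty set $J$ put
\[
  f_J(z)=z^{\sum_{j\in J}d_j}\,\mu_J(-z).
\]
On each of our moduli spaces with markings $y_1,\dots,y_n$, let
$\Psi=\prod_{j=1}^n\psi_j^{d_j}$.

\begin{proposition}\label{prop:wall}
Let $\theta$ lie on the simple wall $J$, and put
$\Theta=\prod_{j\notin J}\psi_j^{d_j}\cdot\Lambda_Z$. Then
\[
  \Psi\Lambda^--\rho_*(\Psi\Lambda^+)=\iota_*\big(f_J^+(\psi_J)\,\Theta\big).
\]
\end{proposition}
\begin{proof}
Let $\varepsilon\in A^*(M^-)$ be the left side minus the right side. By (a) it
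vanishes on $M^-\setminus Z$, so it is pushed forward from $Z$. Hence
\begin{equation}\label{eq:codim}
  \varepsilon\in A^{\geq|J|-1}(M^-).
\end{equation}

Now split $y_1$ in two. That is, add a marking $y_{n+1}$ with label $b_{n+1}=1$
and exponent $d_{n+1}=0$, and give $y_1$ and $y_{n+1}$ the weights
$\theta_1-\eta$ and $\eta$. For all but finitely many rational
$\eta\in(0,\theta_1)$, the new weights lie on the simple wall
$\hat J=J\cup\{n+1\}$. We mark the objects attached to this wall with a hat.
Since the new label is $1$,
\[
  \hat Z=Z,\qquad\hat\Theta=\Theta,\qquad
  \mu_{\hat J}(z)=\mu_J(z)/z,\qquad f_{\hat J}(z)=-f_J(z)/z .
\]
The divisor $\{y_1=y_{n+1}\}$ in $\hat M^\pm$ is $M^\pm$, and $\hat\rho$
restricts to $\rho$. The new marking does not enter the definition of $V$, so
$\Psi\hat\Lambda^\pm$ restricts to $\Psi\Lambda^\pm$ by Lemma
\ref{lem:pullback}. Let $\delta\colon M^-\to\hat M^-$ be the inclusion. We
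claim that
\begin{equation}\label{eq:restrict}
  \delta^*\hat\varepsilon=\varepsilon .
\end{equation}

We pull back the three terms of $\hat\varepsilon$ in turn. The first gives
$\Psi\Lambda^-$. For the second, (c) says that $\hat\rho$ pulls the divisor
$M^-$ back to $M^++\hat E$. By the projection formula,
\[
  \delta^*\hat\rho_*(\Psi\hat\Lambda^+)
  =\rho_*(\Psi\Lambda^+)+\iota_*\hat p_*\big(\Psi\hat\Lambda^+\cap[\hat E]\big).
\]
By (b) and Lemma \ref{lem:tail}, the class $\Psi\hat\Lambda^+$ restricts on
$\hat E_\red$ to $H^{|J|-1}f_J(-H)\cdot\hat p^*\Theta$. Lemma \ref{lem:push}
extracts the coefficient of $H^{|\hat J|-2}=H^{|J|-1}$, which is the constant
term $c$ of $f_J$. So
\[
  \delta^*\hat\rho_*(\Psi\hat\Lambda^+)=\rho_*(\Psi\Lambda^+)+\iota_*(c\,\Theta).
\]
For the third term, $\hat\iota=\delta\circ\iota$, and the normal bundle of
$\delta$ is the tangent line at $y_1$. Its class on $Z$ is $-\psi_J$, so
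\[
  \delta^*\hat\iota_*\big(f^+_{\hat J}(\psi_J)\,\Theta\big)
  =\iota_*\big(-\psi_Jf^+_{\hat J}(\psi_J)\,\Theta\big).
\]
Since $c-zf^+_{\hat J}(z)=f_J^+(z)$, these three computations prove
\eqref{eq:restrict}.

Apply \eqref{eq:restrict} $k$ times in succession, and apply \eqref{eq:codim}
to the last wall obtained. Pullback preserves codimension, so
$\varepsilon\in A^{\geq|J|-1+k}(M^-)$. This group is zero for large $k$.
\end{proof}

\section{The wall-crossing formulas}\label{sec:formulas}
\subsection{The formula in the Chow group}
\begin{theorem}[Main Theorem; Zhou]\label{thm:main}
Let $2g-2+m\geq0$ and $1\leq h\leq n$. For all labels $\gamma$ and all
$d_1,\dots,d_n\geq0$, the following holds in $A^*(M_\gamma)$:
\[
  \prod_{j=1}^n\psi_j^{d_j}\cdot\Lambda_\gamma
  =\sum_\cJ\beta_{\cJ*}\Big(\prod_{j\notin\cup\cJ}\psi_j^{d_j}
  \prod_{J\in\cJ}f_J^+(\psi_J)\cdot\Lambda_{\gamma_\cJ}\Big).
\]
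Here $f_J^+$ is the polynomial part of $z^{\sum_{j\in J}d_j}\mu_J(-z)$. The sum
is over the collections $\cJ$ of disjoint subsets of $\{1,\dots,n\}$ that cover
$\{1,\dots,h\}$ and whose members all meet $\{1,\dots,h\}$.
\end{theorem}
\begin{proof}
First let $h=1$. Put $\theta_j=2^{-j}$ for $j\geq2$, and let $\theta_1$
increase from $1/2$ to $1$. The moduli space starts as $M_\gamma$ and ends as
$M_{\gamma_{\{1\}}}$. The subsets of $\{2,\dots,n\}$ have distinct weights, all
less than $1/2$. So the moduli space changes only at simple walls, and each
$J\supsetneq\{1\}$ occurs exactly once, at
$\theta_1=1-\theta_{J\setminus\{1\}}$. At that wall $Z=M_{\gamma_J}$, and the
composition $Z\to M^-\to M_\gamma$ is $\beta_J$.

Push the identities of Proposition \ref{prop:wall} forward to $M_\gamma$ and
add them. The left sides telescope to
$\Psi\Lambda_\gamma-\beta_{\{1\}*}(\Psi\Lambda_{\gamma_{\{1\}}})$. Since
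$f_{\{1\}}(z)=z^{d_1}$, we obtain
\begin{equation}\label{eq:one}
  \Psi\Lambda_\gamma=\sum_{J\ni1}\beta_{J*}\Big(
  \prod_{j\notin J}\psi_j^{d_j}\cdot f_J^+(\psi_J)\cdot\Lambda_{\gamma_J}\Big).
\end{equation}
This is the case $h=1$.

Now assume the formula for $h-1$. Keep its terms with $h\in\cup\cJ$. In each of
the other terms $y_h$ is a light marking of $M_{\gamma_\cJ}$, and we expand
that term by \eqref{eq:one} with $y_h$ in the role of $y_1$. The factors
$f_J^+(\psi_J)$ already present sit at heavy markings, so they pass through the
new pushforwards by the projection formula. The effect is to replace $\cJ$ by
all the collections $\cJ\cup\{J'\}$ in which $J'$ contains $h$ and is disjoint
from $\cup\cJ$.

Every collection allowed for $h$ now occurs exactly once. It is a kept term if
its member containing $h$ meets $\{1,\dots,h-1\}$, and a new term otherwise.
\end{proof}

\begin{remark}
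The proof also covers the twisted theory. Let $(\mathbb C^*)^s$ scale the
bundles $V_\alpha$ with equivariant parameters $\lambda_\alpha$, and replace
$0^!_{B,\sigma}[N]$ by the inverse equivariant Euler class of $R\pi_*V$. Lemma
\ref{lem:pullback} is then clear. Lemma \ref{lem:tail} follows from
\eqref{eq:triangle} and the same filtration of $U$, once each factor
$(k_{\alpha,J}+i)z$ in \eqref{eq:mu} is replaced by
$(k_{\alpha,J}+i)z-\lambda_\alpha$. The later arguments never use that $\mu_J$
is a monomial or that $\Lambda$ has pure codimension.
\end{remark}

\subsection{The formula for the potentials}
\begin{proof}[Proof of Theorem \ref{thm:potential}]
Write $\mu^+(\mathbf t,-\psi)=\sum_{k\geq1}\nu_k/k!$, with $\nu_k$ homogeneous
of degree $k$ in $\mathbf t$. Let $2g-2+m\geq0$ and $n\geq1$. Take $h=n$ and
all $d_j=0$ in Theorem \ref{thm:main}, so that $\cJ$ runs over the partitions
of $\{1,\dots,n\}$. Multiply by powers of the $\psi_{x_i}$, integrate, and sum
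over the labels. This gives
\[
  \langle\mathbf u^m\,|\,\mathbf t^n\rangle^0_{g,m|n}
  =\sum_{\{J_1,\dots,J_l\}}
  \langle\mathbf u^m,\nu_{|J_1|},\dots,\nu_{|J_l|}\rangle^\infty_{g,m+l}.
\]
A partition into $l$ blocks has $l!$ orderings, and there are
$n!/(n_1!\cdots n_l!)$ ordered partitions with block sizes $n_1,\dots,n_l$.
Therefore
\[
  \sum_{n\geq0}\frac1{n!}\langle\mathbf u^m\,|\,\mathbf t^n\rangle^0_{g,m|n}
  =\sum_{l\geq0}\frac1{l!}
  \big\langle\mathbf u^m,\mu^+(\mathbf t,-\psi)^l\big\rangle^\infty_{g,m+l},
\]
where the terms $n=0$ and $l=0$ agree by definition. After division by $m!$,
the two sides are the parts of degree $m$ in $\mathbf u$ of
$\mathcal F^0_g(\mathbf u,\mathbf t)$ and of
$\mathcal F^\infty_g(\mathbf u+\mu^+(\mathbf t,-\psi))$. The condition
$2g-2+m\geq0$ excludes only $g=0$ with $m\leq1$.
\end{proof}

\end{document}
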